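\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\d{\,{\rm d}}
\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\re{\Re e\,}
\def\im{\Im m\,}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The error term for a class of singular cubic hypersurfaces]
{The size of the error term in Manin's conjecture for a class of singular cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a positive definite integral quadratic form in $n\ge4$ variables. We study the error term in Manin's conjecture for
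$$
x^3=Q(y_1,\dots,y_n)z .
$$
The largest power of the bound $B$ on the coordinates saved so far is $B^{1/4}$. For the height of Liu, Wu and Zhao we prove that no more than $B^{3/10}$ can be saved, and that in thin shells exactly $B^{3/10}$ is saved in mean square. For the Euclidean height no more than $B^{3/8}$ can be saved, and $B^{3/8-\varepsilon}$ is saved for every $Q$ if and only if the Riemann hypothesis holds. The recent zero-free half-plane $\re s>7/8$ gives the saving $B^{9/32-\varepsilon}$, in mean square for the first height and pointwise for the second. For even $n$ we also find the natural boundary of the height zeta-function.
\end{abstract}

\subjclass[2020]{11D45, 11N37, 11M41}
\keywords{Cubic hypersurface; Manin's conjecture; error term; mean square; natural boundary}

\maketitle

\section{Introduction}

\subsection{The results}
Let $Q$ be a positive definite quadratic form with integer coefficients in $n\ge4$ variables. This paper concerns the error term in the count of rational points on the singular cubic hypersurface
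\begin{equation}\label{def:SQ}
S_Q:\quad x^3=Q(\mathbf y)z .
\end{equation}
Only solutions with $xz\neq0$ are counted. Their size is measured by one of the norms
$$
\|(x,\mathbf y,z)\|_\infty:=\max\{|x|,\sqrt{Q(\mathbf y)},|z|\},
\qquad
\|(x,\mathbf y,z)\|_2:=\sqrt{x^2+Q(\mathbf y)+z^2},
$$
of which the first is that of Liu, Wu and Zhao \cite{LWZ}. For either norm, let $N^*(B)$ be the number of integral solutions of norm at most $B$. The anticanonical height $H$ of a rational point is the $(n-1)$th power of the norm of a primitive representative, and $N(B)$ is the number of points with $H\le B$. We write
\begin{equation}\label{def:E}
\begin{aligned}
N^*(B)&=B^{n-1}P^*(\log B)+E^*(B),\\
N(B^{n-1})&=B^{n-1}P(\log B)+E(B),
\end{aligned}
\end{equation}
where $P^*$ and $P$ are the quadratic polynomials defined in \S\ref{Reduction}. Their leading coefficients are positive. In the theorems $\mathcal E$ stands for either of $E^*$ and $E$, and a subscript indicates the norm. Let $\Theta$ be the supremum of the real parts of the zeros of the Riemann zeta-function.

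Our first result determines the order of $\mathcal E_\infty$ in thin shells. Put
$$
\mathfrak M_X(f):=\frac1X\int_X^{2X}\bigg|\frac{f(B)}{B^{n-1-3/10}}\bigg|^2\d B .
$$

\begin{theorem}\label{thm1}
There is a constant $V>0$ such that the following hold as $X\to\infty$.
\begin{itemize}
\item[(i)] If $\delta X^{1/5}\to\infty$ and $\delta\le X^{-1/6}$, then
$$
\mathfrak M_X\big(\mathcal E_\infty(\e^{\delta}B)-\mathcal E_\infty(B)\big)\to 2V .
$$
\item[(ii)] For every $\varepsilon>0$,
$$
1\ll\mathfrak M_X(\mathcal E_\infty)\ll X^{\frac12\max\{\Theta-\frac45,\,0\}+\varepsilon}.
$$
In particular $\mathcal E_\infty(B)=\Omega(B^{n-1-3/10})$.
\item[(iii)] If $\Theta<\frac45$, then $\mathfrak M_X(\mathcal E_\infty)\to V$.
\end{itemize}
\end{theorem}

For the Euclidean norm we obtain pointwise estimates.

\begin{theorem}\label{thm2}
\leavevmode
\begin{itemize}
\item[(i)] For every $\varepsilon>0$ we have $\mathcal E_2(B)\ll B^{n-1-(2-\Theta)/4+\varepsilon}$.
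\item[(ii)] We have $\mathcal E_2(B)=\Omega_\pm(B^{n-1-3/8})$.
\item[(iii)] The Riemann hypothesis is true if and only if
\begin{equation}\label{eq:RH}
\mathcal E_2(B)\ll_{Q,\varepsilon} B^{n-1-3/8+\varepsilon}\qquad\text{for all }\varepsilon>0
\end{equation}
holds for every $Q$. It is enough that \eqref{eq:RH} holds for $y_1^2+\cdots+y_n^2$ for infinitely many $n$.
\end{itemize}
\end{theorem}

A recent preprint of OpenAI \cite[Theorem 1.1]{OA} shows that $\zeta(s)\ne0$ for $\re s>\frac78$. It is not used in the proofs of our theorems. Inserting $\Theta\le\frac78$ into them gives the following.

\begin{corollary}\label{cor}
For every $\varepsilon>0$,
$$
\mathcal E_2(B)\ll B^{n-1-9/32+\varepsilon},
\qquad
\bigg(\frac1X\int_X^{2X}\mathcal E_\infty(B)^2\d B\bigg)^{1/2}\ll X^{n-1-9/32+\varepsilon}.
$$
\end{corollary}

\subsection{Earlier error terms}
Let us say that a bound $O(B^{n-1-\theta+\varepsilon})$ in \eqref{def:E} \emph{saves} $\theta$. Manin's conjecture \cite{BM}, in the form given to it for singular varieties by Batyrev and Tschinkel \cite{BT}, predicts that $N(B)$ is asymptotic to a multiple of $B(\log B)^2$. Liu, Wu and Zhao \cite{LWZ} proved this for sums of $n$ squares with $4\mid n$, with relative error $O(1/\log B)$. Liu, Wen and Wu \cite{LWW} saved $\frac16$ for the ``locally determined'' forms in an even number of variables. Zhai \cite{Zh} saved $\frac14$ for special forms, among them those of level one. Jiang, Wen and Zhao \cite{JWZ} obtained a power saving for every positive definite form in at least three variables. These works use $\|\cdot\|_\infty$. We know of no earlier saving larger than $\frac14$, pointwise or on average, and of no earlier lower bound for the error term.

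Theorem \ref{thm1} shows that the saving in these results can never exceed $\frac3{10}$. It suggests that $\mathcal E_\infty(B)\ll B^{n-1-3/10+\varepsilon}$ for every $B$. We do not prove this, and for the norm $\|\cdot\|_\infty$ we pass $\frac14$ only in mean square. We also do not treat $n=3$.

\subsection{The height zeta-function}
A strong form of Manin's conjecture asks for the continuation of $Z(s):=\sum H^{-s}$, summed over the rational points with $xz\ne0$, to the left of $\re s=1$. For even $n$, and so for all the hypersurfaces of \cite{LWZ}, we find the largest domain of continuation.

\begin{theorem}\label{thm3}
Let $n$ be even. For either norm, $Z(s)$ extends meromorphically to the half-plane $\re s>1-\frac1{2(n-1)}$, and it has no meromorphic continuation across any point of the boundary line.
\end{theorem}

The closest precedent for Theorems \ref{thm2} and \ref{thm3} is the work of de la Bret\`eche and Swinnerton-Dyer \cite{BSD} on the toric surface $x^3=yzw$. They found the natural boundary of its height zeta-function and related the error term to the zeros of $\zeta$.

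\subsection{Outline of the proofs}
Throughout we write
$$
u=\sigma+\ii t,\qquad s=u+n-2,\qquad \kappa=\tfrac32(n-2),
$$
and implied constants may depend on $Q$ and $\varepsilon$. In \S\S\ref{Dirichlet}--\ref{Reduction} we show that, up to an error which saves $\frac25$, the counting problem is governed by one Dirichlet series in one variable,
$$
F(u)=\frac{\zeta(3u-2)\zeta(2u-1)\zeta(u)}{\zeta(4u-2)}\,G(u).
$$
It takes the place of the double series of \cite{LWZ}. The saving $\theta$ corresponds to the line $\sigma=1-\theta$. The denominator accounts for the exponent $(2-\Theta)/4$. The numerator has typical size $|t|^{4-5\sigma}$, which reaches $|t|^{1/2}$ at $\sigma=\frac7{10}$. This accounts for the exponent $\frac3{10}$. The Euclidean norm damps this growth, so that only the zeros matter.

Theorem \ref{thm1} is proved in \S\ref{PfThm1}. It is an analogue of Cram\'er's theorem on the circle problem \cite{Cr}. We use Plancherel's formula as in \cite[\S12.5]{Ti}, and we split $1/\zeta$ as Montgomery and Vaughan \cite{MV1} do for squarefree numbers. Theorem \ref{thm2} is proved in \S\ref{PfThm2}.

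Theorem \ref{thm3} is proved in \S\ref{PfThm3} by Estermann's method \cite{Es}. The Euler product in $F$ is a perturbation of $\prod_p(1+p^{-u}+p^{1-2u})$. For that product Bhowmik and Schlage-Puchta \cite{BSP1,BSP2} give a factorization like \eqref{eq:fact}, and show that Estermann's method succeeds exactly when $\zeta$ has infinitely many non-trivial zeros off the critical line. In our case the perturbation supplies local zeros, and we use the six exponentials theorem to handle their possible cancellation.

\section{Dirichlet series associated with $S_Q$}\label{Dirichlet}

\subsection{Local densities}
Let $D$ be twice the determinant of the Hessian of $Q$, and let $r_Q(d)$ be the number of representations of $d$ by $Q$. Put
$$
A(q,d):=\frac1{q^{n}}\sum_{\substack{l\bmod q\\(l,q)=1}}\ \sum_{\mathbf y\bmod q}\e^{2\pi\ii l(Q(\mathbf y)-d)/q},
\qquad
\mathfrak s_p(d):=\sum_{k\ge0}A(p^k,d),
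$$
and $\mathfrak S(d):=\prod_p\mathfrak s_p(d)$. By \cite[Corollary 1]{HB} or \cite[Theorem 11.2]{Iw}, there is a constant $\omega>0$ such that
\begin{equation}\label{eq:rQ}
r_Q(d)=\omega\, d^{n/2-1}\mathfrak S(d)+O(d^{(n-1)/4+\varepsilon}).
\end{equation}
For even $n$, Deligne's bound reduces the error term to $O(d^{(n-2)/4+\varepsilon})$; see \cite[\S11.3]{Iw}. For even $n$ there is also a real character $\chi_Q$ such that \cite[(11.72)]{Iw}
\begin{equation}\label{eq:even}
\mathfrak s_p(d)=\big(1-\chi_Q(p)p^{-n/2}\big)\sum_{0\le k\le\ord_pd}\big(\chi_Q(p)p^{1-n/2}\big)^k
\qquad(p\nmid D).
\end{equation}

For $d\in\Z_p\setminus\{0\}$, the number $\mathfrak s_p(d)$ is the $p$-adic density of solutions of $Q(\mathbf y)=d$. So it is non-negative, it is positive if $d$ is represented over $\Z_p$, and it is unchanged when $d$ is multiplied by the square of a unit.

\begin{lemma}\label{Lem:local}
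For all $p$ we have $A(p^k,d)\ll p^{-k}$. If $j=\ord_pd$, then
$$
\mathfrak s_p(d)=\sum_{0\le k\le j}A(p^k,0)+O(p^{-j-2}).
$$
\end{lemma}

\begin{proof}
The sum over $\mathbf y$ is $O(q^{n/2})$, which gives the first bound. Also $A(p^k,d)=A(p^k,0)$ for $k\le j$. This settles the primes dividing $D$. If $p\nmid D$, we diagonalize $Q$ and evaluate the Gauss sums to get
$$
|A(p^k,d)|=p^{-kn/2}\bigg|\sum_{l\bmod p^k,\ p\nmid l}\Big(\frac lp\Big)^{kn}\e^{-2\pi\ii ld/p^k}\bigg|.
$$
The last sum vanishes for $k>j+1$. For $k=j+1$ its modulus is $p^j$ or $p^{j+1/2}$, and the second case needs $n$ to be odd, so that $n\ge5$.
\end{proof}

For $j=0,1,2$ define
$$
\alpha_j=\alpha_j(p):=\int_{\Z_p}\mathfrak s_p(p^jc^3)\d c .
$$
The substitution $c\mapsto lc$ shows that $p^j$ may be replaced here by $lp^j$ for any unit $l$. By Lemma \ref{Lem:local},
\begin{equation}\label{eq:alpha}
\alpha_0=1+O(p^{-2}),\qquad \alpha_1,\alpha_2=1+O(p^{-1}).
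\end{equation}
Moreover $\alpha_j>0$. Indeed, a non-zero value of $Q$ times a suitable even power of $p$ has the form $p^{j+3i}l$ with $i\ge0$ and $l$ a unit. Then $p^j(p^il)^3$ is represented over $\Z_p$.

\subsection{The function $F(u)$}
Put $\bar f(a,b):=\prod_p\alpha_{\ord_p(ab^2)}(p)$ if $ab$ is squarefree, and $\bar f(a,b):=0$ otherwise. For $\sigma>1$ define
\begin{equation}\label{def:F}
F(u):=\sum_{a,b,h\ge1}\frac{ah^2\,\bar f(a,b)}{(a^2bh^3)^u}=\zeta(3u-2)\prod_pF_p(u),
\end{equation}
where
$$
F_p(u):=\alpha_0+\alpha_2p^{-u}+\alpha_1p^{1-2u}.
$$
We write $F(u)=\sum_{z\ge1}g(z)z^{-u}$. Let $\chi_4$ be the non-trivial character modulo $4$.

\begin{lemma}\label{Lem:F}
With $v=u-\frac12$ we have
\begin{equation}\label{eq:fact}
F(u)=\frac{\zeta(3u-2)\zeta(2u-1)}{\zeta(4u-2)}\,\mathcal H(u)\prod_{m\ge1}\zeta(\tfrac12+mv)^{\chi_4(m)} .
\end{equation}
Here $\mathcal H$ is an Euler product whose Dirichlet series converges absolutely for $\sigma>\frac12$, and its zeros there are those of the $F_p$. Hence $F$ is meromorphic for $\sigma>\frac12$, and
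\begin{equation}\label{eq:FG}
F(u)=\frac{\zeta(3u-2)\zeta(2u-1)\zeta(u)}{\zeta(4u-2)}\,G(u),
\end{equation}
where $G(u)\zeta(3u-1)$ converges absolutely for $\sigma>\frac35$ and vanishes there only at the zeros of the $F_p$. In particular $G$ converges absolutely for $\sigma>\frac23$.
\end{lemma}

\begin{proof}
Put $y=p^{-v}$. The Euler factor of $\mathcal H$ at $p$ is
$$
\frac{\alpha_0+\alpha_2p^{-1/2}y+\alpha_1y^2}{1+y^2}\prod_{m\ge1}(1-p^{-1/2}y^m)^{\chi_4(m)},
$$
a holomorphic function of $y$ in the unit disc. Since $\sum_m\chi_4(m)y^m=y/(1+y^2)$, the terms of order $p^{-1/2}$ cancel. By \eqref{eq:alpha} the factor is therefore $1+O(1/p)$ on $|y|=\frac12$, and it is $1+O(p^{-2})$ at $y=0$. By Cauchy's inequality the coefficient of $y^k$ is $O(2^k/p)$ for $k\ge1$. This gives absolute convergence for $\re v>0$.

In that half-plane $\zeta(\frac12+mv)-1$ decays geometrically in $m$, locally uniformly. Finally, the factors with $m\ge5$ are absolutely convergent Euler products for $\sigma>\frac35$.
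\end{proof}

We shall also use the bound
\begin{equation}\label{eq:invzeta}
1/\zeta(w)\ll(1+|\im w|)^{\varepsilon}\qquad(\re w\ge\Theta+\varepsilon).
\end{equation}
This is Littlewood's argument \cite[Theorem 14.2]{Ti} with $\Theta$ in place of $\frac12$.

\section{Reduction to the function $F(u)$}\label{Reduction}

Consider a solution of \eqref{def:SQ} with $x,z>0$. Write $d=Q(\mathbf y)=ab^2c^3$ with $ab$ squarefree. Since $dz$ is a cube, we have $z=a^2bh^3$ and $x=abch$ for a positive integer $h$. Put $\xi:=x/z=c/(ah^2)$. Then $d=z^2\xi^3$, and the norm of the solution is $z\Phi(\xi)$, where $\Phi$ is
$$
\Phi_\infty(\xi):=\max\{1,\xi^{3/2}\}
\qquad\text{or}\qquad
\Phi_2(\xi):=(1+\xi^2+\xi^3)^{1/2}.
$$
Thus
\begin{equation}\label{eq:param}
N^*(B)=2\sum_{\substack{a,b,c,h\ge1\\ z\Phi(\xi)\le B}}\mu^2(ab)\,r_Q(ab^2c^3).
\end{equation}
There are $O(B^{1+\varepsilon})$ terms, because $abch\le B$. For $0<\beta\le1$ let $\Xi(\beta)$ be the largest $\xi\ge0$ with $\beta\Phi(\xi)\le1$. Note that $\Xi(\beta)\le\beta^{-2/3}$. We compare \eqref{eq:param} with
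\begin{equation}\label{def:M}
M(B):=2\omega\sum_{z\le B}g(z)z^{n-2}\int_0^{\Xi(z/B)}\xi^\kappa\d\xi .
\end{equation}

\begin{proposition}\label{Pro:compare}
For either norm there is a constant $c_0$ such that
$$
N^*(B)=M(B)+c_0B^{n-1}+O(B^{n-1-2/5+\varepsilon}).
$$
\end{proposition}

Before giving the proof we record its consequences. For $\sigma>1$,
\begin{equation}\label{eq:Mellin}
\int_1^\infty\frac{M(B)}{B^{s+1}}\d B=\frac{2\omega F(u)K(s)}{s},
\qquad
K(s):=\int_0^\infty\frac{\xi^\kappa}{\Phi(\xi)^{s}}\d\xi .
\end{equation}
This has a triple pole at $u=1$ with positive leading coefficient. Put
$$
M_0(B):=\Res_{u=1}\frac{2\omega F(u)K(s)B^s}{s},
\qquad
R(B):=M(B)-M_0(B).
$$
We define $P^*$ by $B^{n-1}P^*(\log B)=M_0(B)+c_0B^{n-1}$, so that
\begin{equation}\label{eq:ER}
E^*(B)=R(B)+O(B^{n-1-2/5+\varepsilon}).
\end{equation}

Next, $N(B^{n-1})=\frac12\sum_k\mu(k)N^*(B/k)$. The proposition holds trivially for $0<B<1$, and $n-\frac75>1$. Hence the same formulae hold for $N(B^{n-1})$, $P$ and $E$, with $F(u)$ replaced by $F(u)/(2\zeta(u+n-2))$ and $c_0$ by $c_0/(2\zeta(n-1))$. The new factor converges absolutely and has no zero for $\sigma>0$, so it can be absorbed into $\mathcal H$. The arguments of \S\S\ref{PfThm1}--\ref{PfThm2} therefore apply to $E^*$ and $E$ alike.

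\subsection{Expansion of the singular series}
Put $f(a,b,c):=\mu^2(ab)\mathfrak S(ab^2c^3)$. The letter $I$ denotes a residue class, and $q_I$ its modulus.

\begin{lemma}\label{Lem:expand}
For each squarefree $a$ there are numbers $\lambda_a(r,I)$ such that
\begin{equation}\label{eq:expand}
f(a,b,c)=\sum_{r\mid b}\sum_{I\ni c}\lambda_a(r,I),
\qquad
\bar f(a,b)=\sum_{r\mid b}\sum_I\frac{\lambda_a(r,I)}{q_I}
\end{equation}
for all $b,c\ge1$. They satisfy
\begin{equation}\label{eq:lambda}
\sum_{r\ge1}\sum_I\frac{|\lambda_a(r,I)|}{r^{1/2+\varepsilon}q_I^{\varepsilon}}\ll a^\varepsilon,
\qquad
\sum_{r\mid b}\sum_{I\ni c}|\lambda_a(r,I)|\,q_I^{1/2}\ll(abc)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $l$ be a positive integer. By Lemma \ref{Lem:local},
$$
\mathfrak s_p(lc^3)=1+\sum_{k\ge1}A(p^k,0)\mathbf 1_{p^k\mid lc^3}+O(p^{-2-3\ord_pc}).
$$
The set $\{\ord_pc=i\}$ consists of $O(p)$ classes modulo $p^{i+1}$ (modulo $2^{i+3}$ if $p=2$), and the error term is constant on each of them. So $\mathfrak s_p(lc^3)-1$ is a linear combination of indicator functions of classes to $p$-power moduli. Its \emph{mass}, meaning the sum of the absolute values of the coefficients, is $O(1/p)$. If $p\nmid l$, all the moduli are at least $p$.

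Let $\phi_{p,j}(c):=\mathfrak s_p(ap^{2j}c^3)$ if $0\le j\le1-\ord_pa$, and $\phi_{p,j}:=0$ otherwise. Then
$$
f(a,b,c)=\prod_p\phi_{p,\ord_pb}(c)=\prod_p\ \sum_{0\le j\le\ord_pb}(\phi_{p,j}-\phi_{p,j-1})(c).
$$
Expand each difference as above, and attach to it the factor $p^j$ of $r$. Multiplying out with the Chinese remainder theorem defines $\lambda_a(r,I)$.

Suppose $p\nmid a$. The difference with $j=0$ is $1$ plus a combination of mass $O(1/p)$ with moduli at least $p$. Those with $j=1$ and $j=2$ have mass $O(1/p)$ and $O(1)$, and the others vanish. So the first sum in \eqref{eq:lambda} is at most an Euler product with factors $1+O(p^{-1-\varepsilon})$ for $p\nmid a$ and $O(1)$ for $p\mid a$. For the second sum the factors are $1+O(p^{-3/2})$ if $p\nmid Dabc$, and $O(p^{(\ord_pc+1)/2})$ otherwise.

This proves \eqref{eq:lambda} and justifies the expansion. The formula for $\bar f$ follows on integrating each local factor over $\Z_p$ before multiplying out.
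\end{proof}

\subsection{A lattice point estimate}
Let $Y,C>0$ and $\vartheta\in\R$. Let $\nu_1$ be the counting measure on $Y^{-1}\Z$ minus $Y$ times Lebesgue measure. Let $\nu_2$ be the counting measure on $C^{-1}(\Z+\vartheta)$ minus $C$ times Lebesgue measure. Then $|\nu_i(J)|\le1$ for every bounded interval $J$. Put
$$
\gamma(\beta):=\beta^{n-2}\int_{(0,\Xi(\beta)]}\xi^\kappa\d\nu_2(\xi)\qquad(0<\beta\le1).
$$
Partial summation gives $|\gamma(\beta)|\le\beta^{n-2}\Xi(\beta)^\kappa\le1$.

\begin{lemma}\label{Lem:lattice}
Uniformly in $Y$, $C$ and $\vartheta$, and for $0<\varepsilon\le\frac25$,
$$
\int_{(0,1]}\gamma\d\nu_1\ll\min\big\{Y,\ (YC)^{1/3}+\log(2+Y)\big\}\ll Y^{3/5+\varepsilon}(1+C^{1/5}).
$$
\end{lemma}

\begin{proof}
The second inequality holds because $\min\{Y,(YC)^{1/3}\}\le Y^\alpha C^{(1-\alpha)/2}$ for $\frac13\le\alpha\le1$. The bound $O(Y)$ is trivial, and the range $\beta\le1/Y$ contributes $O(1)$. We split the remaining range according to $\eta\le\Xi(\beta)<2\eta$, where $\eta=2^j\le Y^{2/3}$ and $j\in\Z$.

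In such a piece $\beta\le\min\{1,\eta^{-3/2}\}$. Write
$\beta^{n-2}\xi^\kappa=\int_0^\beta\int_0^\xi\d(\xi_1^\kappa)\d(\beta_1^{n-2})$.
The piece then contributes
\begin{equation}\label{eq:piece}
\ll\min\{1,\eta^\kappa\}\sup_\Omega|(\nu_1\otimes\nu_2)(\Omega)| .
\end{equation}
Here $\Omega=\{\beta\in J,\ \xi_1<\xi\le\Xi(\beta)\}$, and $J$ is a subinterval of the piece on which $\Xi>\xi_1$. Let $\psi(y):=y-\lfloor y\rfloor-\frac12$. Slicing $\Omega$ in the two directions gives
\begin{align*}
(\nu_1\otimes\nu_2)(\Omega)
&=-\int_J\psi\big(C\Xi(\beta)-\vartheta\big)\d\nu_1(\beta)+O(1)\\
&=-\int_{\Xi(J)}\psi\big(Y/\Phi(\xi)\big)\d\nu_2(\xi)+O(1).
\end{align*}

We have $|(1/\Phi_2)'|\asymp\xi(1+\xi)^{-7/2}$ and
$$
(1/\Phi_2)''=\frac{15\xi^4+20\xi^3+8\xi^2-12\xi-4}{4\Phi_2^5}.
$$
By Descartes' rule the numerator has exactly one positive root $\xi_0$, and it is simple. So $|(1/\Phi_2)''|\asymp\varrho\,(1+\xi)^{-7/2}$ with $\varrho:=|\xi-\xi_0|/(1+\xi)$. For $\Phi_\infty$ only $\xi\ge1$ occurs, and the same estimates hold with $\varrho:=1$.

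Let $L_1\le L_2$ be the numbers $Y\min\{\eta^2,\eta^{-3/2}\}$ and $C\eta$ in increasing order. Use the first slicing if the first number is the smaller, and the second otherwise. The integral takes the form
$$
\sum_{k\in J'}\psi(\phi(k))-\int_{J'}\psi(\phi(y))\d y,
$$
where $|J'|\ll L_1$, $|\phi'|\asymp L_2/L_1$ and $|\phi''|\asymp\varrho L_2/L_1^2$. This is $O(1)$ if $L_1\le1$, so assume $L_1>1$. The integral over $J'$ is $O(1)$ by the second mean value theorem. For the sum we use van der Corput's estimate
$$
\sum_{k\in J''}\psi(\phi(k))\ll|J''|\lambda^{1/3}+\lambda^{-1/2}+1
\qquad(|\phi''|\asymp\lambda\text{ on }J''),
$$
which follows from \cite[Theorems 2.2 and A.6]{GK}. The part of $J'$ where $\varrho\le L_2^{-1/3}$ contributes $O(L_1L_2^{-1/3}+1)$ trivially. The part where $\varrho\asymp\varrho_0\ge L_2^{-1/3}$ has length $O(\varrho_0L_1)$ and contributes
$$
\ll\varrho_0^{4/3}(L_1L_2)^{1/3}+L_1(\varrho_0L_2)^{-1/2}+1 .
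$$
Sum over dyadic $\varrho_0$, and note that $L_1L_2^{-1/3}\le(L_1L_2)^{1/3}$. We find
$$
(\nu_1\otimes\nu_2)(\Omega)\ll(L_1L_2)^{1/3}+1=(YC)^{1/3}\min\{\eta,\eta^{-1/6}\}+1 .
$$
Inserting this into \eqref{eq:piece} and summing over $\eta$ proves the lemma.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{Pro:compare}}
Let $1\le B\le X$. By \eqref{eq:rQ} and \eqref{eq:param},
$$
N^*(B)=2\omega\sum_{\substack{a,b,c,h\\ z\Phi(\xi)\le B}}f(a,b,c)\,z^{n-2}\xi^\kappa+O(X^{(n+1)/2+\varepsilon}),
$$
and $(n+1)/2\le n-\frac32$. Insert \eqref{eq:expand} here and in \eqref{def:M}. By \eqref{eq:lambda}, discarding the classes with $q_I>X^8$ changes each value of $f$ and $\bar f$ by $O(X^{-2})$. The sum above and $M(B)$ are $O(X^{n-1+\varepsilon})$ when $f$ and $\bar f$ are replaced by $1$. So this change is negligible.

Fix $a,h,r$ and a class $I=l+q\Z$ with $q\le X^8$. Put
$$
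Y=\frac{B}{a^2h^3r},\qquad C=\frac{ah^2}{q},\qquad\vartheta=\frac lq .
$$
If $b=rk$, then $z/B=k/Y$. The contribution to $N^*(B)-M(B)$ is therefore $2\omega B^{n-2}\lambda_a(r,I)$ times
$$
\sum_{1\le k\le Y}\gamma(k/Y)=Y\int_0^1\gamma(\beta)\d\beta+O\big(Y^{3/5+\varepsilon}(ah^2)^{1/5}\big),
$$
by Lemma \ref{Lem:lattice}. The function $\gamma$ does not depend on $B$. We sum over all $a,h,r$ and these classes $I$, using the first bound in \eqref{eq:lambda}. The main terms converge absolutely. The error terms contribute
$$
\ll X^{n-7/5+9\varepsilon}\sum_{a,h}a^{-1-\varepsilon}h^{-7/5}\ll X^{n-7/5+9\varepsilon}.
$$
After renaming $\varepsilon$ we obtain, for some number $c(X)$,
$$
N^*(B)-M(B)=c(X)B^{n-1}+O(X^{n-7/5+\varepsilon})\qquad(1\le B\le X).
$$
Comparing the formulae for $X$ and $2X$ at $B=X$ gives $c(2X)-c(X)\ll X^{-2/5+\varepsilon}$. Hence $c(X)=c_0+O(X^{-2/5+\varepsilon})$ along powers of $2$. Taking such an $X$ with $B\le X<2B$ completes the proof. \qed

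\section{Proof of Theorem \ref{thm1}}\label{PfThm1}

For the norm $\|\cdot\|_\infty$ we have
\begin{equation}\label{eq:Kinfty}
\frac{K(s)}s=\frac1{(\kappa+1)(u-\frac23)} .
\end{equation}
Hence $R(B)=\frac{2\omega}{\kappa+1}B^{n-2}\Delta(B)$, where
\begin{equation}\label{def:Delta}
\Delta(x):=\sum_{z\le x}g(z)\Big(\frac xz\Big)^{2/3}-\Res_{u=1}\frac{F(u)x^u}{u-\frac23}\qquad(x\ge1).
\end{equation}
Functions defined for $x\ge1$ are extended by zero. We put
$$
\widetilde f(u):=\int_0^\infty\frac{f(x)}{x^{u+1}}\d x,
\qquad
\|f\|_X^2:=\frac1X\int_X^{2X}\frac{|f(x)|^2}{x^{7/5}}\d x .
$$
Then $\widetilde\Delta(u)$ is $F(u)/(u-\frac23)$ minus its principal part at $u=1$. By \eqref{eq:FG},
$$
\frac{F(u)}{u-\frac23}=\frac{\mathcal X(u)\mathcal D(u)}{\zeta(4u-2)},
\qquad
\mathcal D(u):=\zeta(3-3u)\zeta(2-2u)\zeta(u)G(u),
$$
where $\mathcal X$ collects $(u-\frac23)^{-1}$ and the factors from two functional equations. It is holomorphic for $\frac23<\sigma<1$. For $t\ge1$, Stirling's formula gives
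\begin{equation}\label{eq:X}
\mathcal X(u)=\frac{3^{5/2}2^{3/2}}{2\pi}\,108^{-u}\Big(\frac{2\pi}t\Big)^{5u-3}\e^{5\ii t}\big\{1+O(1/t)\big\}.
\end{equation}

Fix $0<\varepsilon_0\le\frac1{200}$ and put $\sigma_\pm:=\frac7{10}\pm\varepsilon_0$. If $\Theta<\frac45$, we take $\varepsilon_0$ so small that $4\sigma_--2>\Theta$. In sums, $U$ runs over $1,2,4,\dots$.

\subsection{Application of Plancherel's formula}

\begin{lemma}\label{Lem:Planch}
Let $f$ be piecewise continuous, of polynomial growth, and zero near $0$. Suppose that $\widetilde f$ continues holomorphically to $\sigma\ge\sigma_0$, with polynomial growth in vertical strips. Then
\begin{equation}\label{eq:P1}
\|f\|_X^2\ll X^{2\sigma_0-7/5}\int_{\R}|\widetilde f(\sigma_0+\ii t)|^2\d t .
\end{equation}
If $\sigma_0=\sigma_-$ and $T=X^{1/5}$, then also
\begin{equation}\label{eq:P2}
\|f\|_X^2\ll\sum_U\min\Big\{\frac UT,\frac TU\Big\}^{10\varepsilon_0}\mathcal I(f,U),
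\end{equation}
where
$$
\mathcal I(f,U):=\sum_\pm U^{\pm10\varepsilon_0}\int_{U\le1+|t|\le2U}|\widetilde f(\sigma_\pm+\ii t)|^2\d t .
$$
The implied constants do not depend on $f$.
\end{lemma}

\begin{proof}
Convolve $f$ with a Gaussian in the variable $\log x$, so that $\widetilde f$ is multiplied by $\e^{\eta u^2}$ with $\eta>0$. Move the inversion integral to $\sigma=\sigma_0$ and apply Plancherel's formula. Letting $\eta\to0$ gives \eqref{eq:P1}, by Fatou's lemma.

For \eqref{eq:P2}, let $f_1(x):=T\int_0^xf(y)(y/x)^T\d y/y$. The transforms of $f_1$ and $f-f_1$ are $\widetilde f(u)T/(T+u)$ and $\widetilde f(u)u/(T+u)$. Apply \eqref{eq:P1} to $f_1$ on the line $\sigma_-$ and to $f-f_1$ on the line $\sigma_+$. Since $X^{2\sigma_\pm-7/5}=T^{\pm10\varepsilon_0}$, the result follows.
\end{proof}

\subsection{Approximation by Dirichlet polynomials}
On a given vertical line write
$$
\langle\phi\rangle_{k,U}:=\bigg(\frac1U\int_{|t|\le2U}|\phi(\sigma+\ii t)|^k\d t\bigg)^{1/k}.
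$$
We use the following moments; see \cite[Theorem 8.4]{Iv} and \cite[\S\S7.6, 7.9]{Ti}. For
$$
(k,\sigma_k)=(4,\tfrac12),\ (6,\tfrac7{12}),\ (8,\tfrac58),\ (12,\tfrac34)
$$
and fixed $\sigma$, we have
\begin{equation}\label{eq:moments}
\langle\zeta\rangle_{k,U}\ll U^\varepsilon\quad(\sigma=\sigma_k),
\qquad
\langle\zeta\rangle_{k,U}\ll1\quad(\sigma_k<\sigma<1).
\end{equation}
We also use the mean value theorem \cite[Theorem 5.2]{Iv},
\begin{equation}\label{eq:MVT}
\frac1U\int_{|t|\le U}\Big|\sum_ma_mm^{-\ii t}\Big|^2\d t\ll\sum_m|a_m|^2\Big(1+\frac mU\Big).
\end{equation}

Put
$$
W_1(u):=\sum_{m\le X^{1/36}}\mu(m)m^{2-4u},
\qquad
W_2(u):=\sum_{X^{1/36}<m\le X}\mu(m)m^{2-4u}.
$$
Truncate each of the five series for
\begin{equation}\label{eq:five}
\zeta(3-3u),\quad\zeta(2-2u),\quad\zeta(u),\quad G(u),\quad1/\zeta(4u-2)
\end{equation}
after $L$ terms, and let $\mathcal D_L(u)$ be the product. Thus $\mathcal D_L(u)=\sum_rd_L(r)r^u$ is a finite sum over positive rationals $r$, with real coefficients.

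\begin{lemma}\label{Lem:approx}
There is a sequence $\eta_L\to0$ with the following properties on the lines $\sigma=\sigma_\pm$.
\begin{itemize}
\item[(i)] If $X$ is large in terms of $L$ and $U\ge X^{1/6}$, then $\langle\mathcal DW_1-\mathcal D_L\rangle_{2,U}\le\eta_L$.
\item[(ii)] If $\Theta<\frac45$ and $U$ is large in terms of $L$, the same holds with $1/\zeta(4u-2)$ in place of $W_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The real parts of $3-3u$, $2-2u$, $u$ and $4u-2$ exceed $\frac34$, $\frac7{12}$, $\frac23$ and $\frac34$. Also $W_1^6$ has length at most $U$. By \eqref{eq:moments} and \eqref{eq:MVT}, the five factors of $\mathcal DW_1$ have bounded means of orders $12,6,8,\infty,12$ respectively. So do their truncations, with bounds independent of $L$ once $U$ is large.

Each factor differs from its truncation by $o(1)$ in mean square, as first $X$ and then $L$ tend to infinity. For $G$ this even holds uniformly in $t$. For $W_1$ it follows from \eqref{eq:MVT}. For the zeta-factors it follows from \eqref{eq:MVT} and the approximation of $\zeta$ by a partial sum of length $\asymp U$ \cite[Theorem 4.11]{Ti}. By interpolation the differences are also $o(1)$ in all means of orders less than those listed. Since
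$$
\tfrac1{12}+\tfrac16+\tfrac18+\tfrac1{12}<\tfrac12,
$$
H\"older's inequality gives (i).

For (ii), take $X=U^6$. Perron's formula and \eqref{eq:invzeta} show that $1/\zeta(4u-2)-W_1(u)\to0$ as $U\to\infty$, uniformly for $|t|\le2U$. So (ii) follows from (i), after enlarging $\eta_L$.
\end{proof}

\subsection{The oscillating main term}
For $x\ge1$ define
$$
\Psi_L(x):=c_1\sum_rd_L(r)(rx)^{7/10}\cos\Big(10\pi\Big(\frac{rx}{108}\Big)^{1/5}-\frac\pi4\Big),
\qquad
c_1:=\frac{2^{1/10}3^{2/5}}{\pi\sqrt5}.
$$

\begin{lemma}\label{Lem:Psi}
The function $\widetilde\Psi_L$ is entire, with polynomial growth in vertical strips. On the lines $\sigma=\sigma_\pm$,
$$
\widetilde\Psi_L(u)=\mathcal X(u)\mathcal D_L(u)+O_L\big((1+|t|)^{-1}\big).
$$
Moreover $V_L:=\frac12c_1^2\sum_rd_L(r)^2r^{7/5}$ tends to a finite limit $V_\infty>0$.
\end{lemma}

\begin{proof}
Put $w=\frac72-5u$ and $\lambda=10\pi(r/108)^{1/5}$. The transform of $x^{7/10}\cos(\lambda x^{1/5}-\frac\pi4)$ over $x\ge1$ is $5\int_1^\infty y^{w-1}\cos(\lambda y-\frac\pi4)\d y$. Repeated integration by parts shows that this is entire and of polynomial growth in strips. It equals
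$$
5\lambda^{-w}\Gamma(w)\cos\Big(\frac{\pi w}2-\frac\pi4\Big)-5\int_0^1y^{w-1}\cos\Big(\lambda y-\frac\pi4\Big)\d y .
$$
The last integral, continued by expanding the cosine, is $O_\lambda(1/|t|)$. For $t\ge1$, Stirling's formula shows that the first term is
$$
\frac{\sqrt5}2\Big(\frac r{108}\Big)^{u-7/10}\Big(\frac{2\pi}t\Big)^{5u-3}\e^{5\ii t}\big\{1+O(1/t)\big\}.
$$
Comparison with \eqref{eq:X} gives the first assertion. Negative $t$ follow by conjugation.

Now take $\sigma=\frac7{10}$, and replace the numbers $p^{\ii t}$ by independent random variables uniformly distributed on the unit circle. Then $\sum_rd_L(r)^2r^{7/5}$ is the expectation of $|\mathcal D_L|^2$. Each of the five random series \eqref{eq:five} converges in the mean of every finite order. This is clear for $G$, and for the others it follows from orthogonality and the divisor bound. So $\mathcal D_L$ converges in mean square to their product.

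This product is almost surely non-zero. Indeed, a random $\zeta$-series times the corresponding M\"obius series equals $1$. Also $G$ is an absolutely convergent Euler product whose factors are almost surely non-zero.
\end{proof}

\subsection{Completion of the proof}
Put $V:=(2\omega/(\kappa+1))^2V_\infty$ and
$$
\nabla f(x):=\e^{(n-2)\delta}f(\e^\delta x)-f(x).
$$
The error term in \eqref{eq:ER} is negligible. So $\mathfrak M_X(\mathcal E_\infty)$ corresponds to $\|\Delta\|_X^2$, and the mean in (i) corresponds to $\|\nabla\Delta\|_X^2$.

\smallskip
\emph{Part} (i). Let $U_1:=X^{1/6}$. The operator $\nabla$ multiplies transforms by
\begin{equation}\label{eq:mult}
\e^{\delta s}-1\ll\min\{1,(1+|t|)/U_1\}.
\end{equation}
For $j=1,2$, define $\Delta_j$ as in \eqref{def:Delta}, with the Dirichlet series $F(u)\zeta(4u-2)W_j(u)$ in place of $F(u)$. Then $\widetilde\Delta_j$ is holomorphic for $\sigma>\frac23$, and on each line that we use
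$$
\widetilde\Delta_j=\mathcal X\mathcal DW_j+O\big((1+|t|)^{-1}\big)
$$
uniformly in $X$. For $x\le4X$ the terms $m>X$ of $1/\zeta(4u-2)$ affect only the residue in \eqref{def:Delta}. Hence $\Delta=\Delta_1+\Delta_2+O(X^\varepsilon)$ in this range.

We treat $\Delta_2$ on the line $\sigma=\frac34$. The polynomial $W_2^6$ is supported on $U_1<m\le X^6$, so \eqref{eq:MVT} gives
$$
\langle W_2\rangle_{12,U}^{12}\ll X^\varepsilon(U_1^{-1}+U^{-1}).
$$
By \eqref{eq:moments} and H\"older's inequality with exponents $12,4,12,12$,
$$
\langle\mathcal DW_2\rangle_{2,U}^2\ll(XU)^\varepsilon(U_1^{-1/6}+U^{-1/6}).
$$
Now \eqref{eq:P1}, \eqref{eq:X} and \eqref{eq:mult} yield
\begin{align*}
\|\nabla\Delta_2\|_X^2
&\ll X^{1/10+\varepsilon}\sum_U\min\Big\{1,\frac U{U_1}\Big\}^2U^{-1/2+\varepsilon}\big(U_1^{-1/6}+U^{-1/6}\big)\\
&\ll X^{1/10+2\varepsilon}U_1^{-2/3}=X^{-1/90+2\varepsilon}.
\end{align*}

Next let $f=\nabla(\Delta_1-\Psi_L)$. By Lemma \ref{Lem:Psi}, \eqref{eq:X} and \eqref{eq:mult},
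$$
\mathcal I(f,U)\ll\min\Big\{1,\frac U{U_1}\Big\}^2\Big(\max_{\sigma=\sigma_\pm}\langle\mathcal DW_1-\mathcal D_L\rangle_{2,U}^2+O_L(U^{-1/2})\Big).
$$
For $U<U_1$ we have trivially $\langle\cdot\rangle_{2,U}^2\le(U_1/U)\langle\cdot\rangle_{2,U_1}^2$. So Lemma \ref{Lem:approx}(i) gives $\mathcal I(f,U)\ll\eta_L^2+o(1)$ as $X\to\infty$, uniformly in $U\ge1$. With \eqref{eq:P2} we conclude that
\begin{equation}\label{eq:close}
\limsup_{X\to\infty}\|\nabla\Delta-\nabla\Psi_L\|_X\ll\eta_L .
\end{equation}

The function $x^{-7/10}\nabla\Psi_L(x)$ is a finite sum of cosines in $x^{1/5}$. Their frequencies are $\lambda_r=10\pi(r/108)^{1/5}$ and $\lambda_r\e^{\delta/5}$. Since $\delta\to0$ and $\delta X^{1/5}\to\infty$, these cosines are asymptotically orthogonal on $[X,2X]$. Thus $\|\nabla\Psi_L\|_X^2\to2V_L$. Letting $L\to\infty$ in \eqref{eq:close} gives $\|\nabla\Delta\|_X^2\to2V_\infty$, which is (i).

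\smallskip
\emph{Part} (ii). Take $\delta=X^{-1/6}$. By \eqref{eq:close} and the same orthogonality,
$$
\frac1X\int_X^{3X/2}\frac{|\nabla\Delta(x)|^2}{x^{7/5}}\d x\to V_\infty .
$$
The left-hand side is $O(\|\Delta\|_X^2)$, which proves the lower bound.

For the upper bound we apply \eqref{eq:P1} to $\Delta$ with $\sigma_0=\max\{\frac7{10},\frac{2+\Theta}4\}+\varepsilon$. Suppose first that $\Theta<1$, so that we may assume $\sigma_0<\frac34$. H\"older's inequality with exponents $8,4,8$ gives $\langle\mathcal D\rangle_{2,U}\ll1$. By \eqref{eq:invzeta} and \eqref{eq:X}, the integral in \eqref{eq:P1} is then $\ll1+\sum_UU^{7-10\sigma_0+\varepsilon}\ll1$. If $\Theta=1$, the functional equation for $\zeta(2-2u)$ costs a further factor $U^{4\varepsilon}$, and the sum still converges.

\smallskip
\emph{Part} (iii). If $\Theta<\frac45$, then \eqref{eq:P2} applies to $f=\Delta-\Psi_L$. The numbers $\mathcal I(f,U)$ do not depend on $X$. By Lemmas \ref{Lem:approx}(ii) and \ref{Lem:Psi}, their upper limit as $U\to\infty$ is $O(\eta_L^2)$. Hence $\limsup_X\|\Delta-\Psi_L\|_X\ll\eta_L$. Since $\|\Psi_L\|_X^2\to V_L$, we obtain $\|\Delta\|_X^2\to V_\infty$. \qed

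\section{Proof of Theorem \ref{thm2}}\label{PfThm2}

In this section $\Phi=\Phi_2$. Since $\frac25>\frac38$, by \eqref{eq:ER} it is enough to prove the theorem for $R(B)$.

\subsection{The kernel}

\begin{lemma}\label{Lem:K}
\leavevmode
\begin{itemize}
\item[(i)] The function $(3u-2)K(s)$ is holomorphic for $\sigma>0$.
\item[(ii)] For $\frac12\le\sigma\le2$ and large $|t|$ we have $|K(s)|\asymp|t|^{-(\kappa+1)/2}$.
\item[(iii)] For fixed non-real $u$ with $0<\sigma<1$, we have $K(s)\ne0$ for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Substituting $\xi=1/y$ and integrating by parts, we find
$$
K(s)=\frac s{3u-2}\int_0^\infty\frac{y^{3u/2-1}(1+3y^2)}{(1+y+y^3)^{s/2+1}}\d y .
$$
This proves (i). Now replace $y$ by $2y/n$ and take out the factor $(2/n)^{3u/2}$. For $n\ge8$ the new integrand is bounded by $3y^{3\sigma/2-1}(1+y/4)^{-2}$, and it tends to $y^{3u/2-1}\e^{-y}$. So the new integral tends to $\Gamma(3u/2)\ne0$, which proves (iii).

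For (ii), put $\Phi(\xi)=\e^y$. Then $K(s)=\int_0^\infty k(y)\e^{-sy}\d y$, where $k=\xi^\kappa\,{\rm d}\xi/{\rm d}y$ is smooth on $(0,\infty)$. Near $0$ it is $y^{(\kappa-1)/2}$ times a convergent power series in $\sqrt y$ with non-zero constant term. Near $\infty$ it is $\e^{(n-4/3)y}$ times a convergent power series in $\e^{-2y/3}$.

Fix an integer $N>\kappa+1$. Subtract from $k$ the multiple of $\e^{(n-4/3)y}(1-\e^{-y})^N$ that removes the leading term at infinity. Its transform is a rational function which is $O(|t|^{-N-1})$. Subtract also the terms $y^\alpha$ with $\alpha<N$ in the expansion at $0$. These have transforms $\Gamma(\alpha+1)s^{-\alpha-1}$. The remainder vanishes to order $N$ at $0$, and it and its derivatives are $O(\e^{(n-2)y})$ at infinity. Its transform is $O(|t|^{-N})$ by partial integration. Thus the term $\alpha=(\kappa-1)/2$ dominates.
\end{proof}

\subsection{Application of Cauchy's theorem}
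The function $M$ is continuous, so \eqref{eq:Mellin} gives
$$
M(B)=\frac{2\omega}{2\pi\ii}\int_{2-\ii\infty}^{2+\ii\infty}F(u)K(s)\frac{B^s}s\d u .
$$
We move the contour to $\sigma_0=\frac{2+\Theta}4+\varepsilon$. For $\sigma\ge\sigma_0$ both $4\sigma-2$ and $3\sigma-1$ exceed $\Theta+\varepsilon$. The pole of $K$ at $u=\frac23$ is cancelled by the zero of $1/\zeta(3u-1)$. So by Lemma \ref{Lem:F} the only pole crossed is $u=1$.

Since $\sigma_0>\frac58$, the convexity bound and \eqref{eq:invzeta} give
$$
F(u)\ll|t|^{5/8+3/8+3/16+\varepsilon}=|t|^{19/16+\varepsilon}\qquad(\sigma\ge\sigma_0,\ |t|\ge1).
$$
Also $K(s)/s\ll|t|^{-3}$, because $\kappa\ge3$. Hence $R(B)\ll B^{n-2+\sigma_0}$. This proves (i), and shows that the Riemann hypothesis implies \eqref{eq:RH}.

\subsection{The lower bound}
The function $\mathcal R(u):=\int_1^\infty R(B)B^{-s-1}\d B$ is $2\omega F(u)K(s)/s$ minus its principal part at $u=1$. It is meromorphic for $\sigma>\frac12$, and regular at every real $u\ge\frac58$.

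We claim that it has a pole on the line $\sigma=\frac58$. By Selberg's theorem \cite[\S10.22]{Ti}, $\zeta(4u-2)$ has $\gg T\log T$ distinct zeros on this line with $0<t\le T$. We count the zeros of the other factors on the same segment.
\begin{itemize}
\item The factors $\zeta(3u-2)$ and $1/\zeta(3u-1)$ have none.
\item The factors $\zeta(2u-1)$ and $\zeta(u)$ have $O(T)$, by the Bohr--Landau theorem \cite[\S9.15]{Ti}.
\item By \eqref{eq:alpha}, only finitely many $F_p$ vanish on the line, and each has $O(T)$ zeros.
\item The kernel $K$ has $O(1)$ zeros, by Lemma \ref{Lem:K}(ii).
\end{itemize}
This proves the claim.

Suppose that, for one choice of sign, $\eta B^{n-11/8}\pm R(B)\ge0$ for all large $B$. By Landau's theorem \cite[Lemma 15.1]{MV2}, the transform of this function converges for $\sigma>\frac58$. Positivity then gives
$$
|\mathcal R(\sigma+\ii t)|\le\frac{2\eta}{\sigma-\frac58}+O(1)\qquad(\tfrac58<\sigma<1).
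$$
For small $\eta>0$ this contradicts the existence of the pole. Hence (ii) holds.

\subsection{The converse}
Let $Q=y_1^2+\cdots+y_n^2$ with $n\ge10$. The classical Gauss sums give $|A(p^k,d)|\le p^{-4k}$ for odd $p$. They also give $A(2,d)=0$ and $|A(2^k,d)|\le2^{-4(k-1)}$ for $k\ge2$. Thus $|\alpha_j-1|\le\frac1{15}$ for all $p$. As a polynomial in $p^{-u}$, the factor $F_p$ therefore has complex conjugate roots. At its zeros
$$
p^{2\sigma-1}=\alpha_1/\alpha_0\le\tfrac87<2^{1/4}.
$$
So no $F_p$ vanishes for $\sigma\ge\frac58$.

Assume that the Riemann hypothesis is false. Choose a zero $\rho$ off the critical line with least positive ordinate. By symmetry we may take $\re\rho>\frac12$. Put $u=(2+\rho)/4$, so that $\frac58<\sigma<\frac34$. The points $3u-2$, $2u-1$ and $u$ lie off the critical line, and their ordinates are positive and smaller than that of $\rho$. They are therefore not zeros of $\zeta$, and $F$ has a pole at $u$ by Lemma \ref{Lem:F}.

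By Lemma \ref{Lem:K}(iii), $\mathcal R$ has a pole there for all large $n$. But \eqref{eq:RH} makes $\mathcal R$ holomorphic for $\sigma>\frac58$. So \eqref{eq:RH} fails for all large $n$, which proves (iii). \qed

\section{Proof of Theorem \ref{thm3}}\label{PfThm3}

Let $n$ be even, and let $Z^*(s)$ be the sum of $\|(x,\mathbf y,z)\|^{-s}$ over the integral solutions with $xz\ne0$. Then
$$
Z\Big(\frac s{n-1}\Big)=\frac{Z^*(s)}{2\zeta(s)},
$$
and the line in the theorem corresponds to $\sigma=\frac12$. By \eqref{eq:Kinfty} and Lemma \ref{Lem:K}, the kernel $K(s)$ is meromorphic for $\sigma>0$ and not identically zero. In view of Lemma \ref{Lem:F}, the theorem follows from the next two lemmas.

\subsection{Continuation of the remainder}

\begin{lemma}
The function $Z^*(s)-2\omega F(u)K(s)$ continues meromorphically to $\sigma>\frac25$.
\end{lemma}

\begin{proof}
Use the parametrization of \S\ref{Reduction}. By Deligne's bound, the error term in \eqref{eq:rQ} contributes a series which converges absolutely for $\re s>n/2$, hence for $\sigma>0$. It remains to treat $2\omega\sum f(a,b,c)z^{-u}\xi^\kappa\Phi(\xi)^{-s}$.

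The function
$$
K(s,w):=\int_0^\infty\xi^{\kappa+w-1}\Phi(\xi)^{-s}\d\xi
$$
is holomorphic for $-\kappa<\re w<\frac32\sigma$. Two partial integrations show that it is $O((1+|w|)^{-2})$, locally uniformly in $s$ and $\re w$. For large $\sigma$ our sum is therefore
\begin{equation}\label{eq:Zint}
\frac{2\omega}{2\pi\ii}\int_{2-\ii\infty}^{2+\ii\infty}K(s,w)\zeta(3u-2w)\mathcal F(u,w)\d w,
\qquad
\mathcal F(u,w):=\sum_{a,b,c}\frac{f(a,b,c)}{a^{2u-w}b^uc^w}.
\end{equation}

For $p\mid D$ and units $l$, expand $\mathfrak s_p(p^jl)=\sum_{\chi_p}\mathfrak s_{p,\chi_p}(j)\chi_p(l)$ in the real characters $\chi_p$ of $\Z_p^\times$. By Lemma \ref{Lem:local}, $\mathfrak s_{p,\chi_p}(j)$ is a constant plus $O(p^{-j})$, and the constant is zero unless $\chi_p$ is trivial. Each choice of $(\chi_p)_{p\mid D}$ determines a primitive real character $\chi$. Multiplying out gives the finite sum
$$
\mathfrak S(d)=\sum_\chi\prod_p\mathfrak t_{p,\chi}(\ord_pd),
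$$
where
$$
\mathfrak t_{p,\chi}(j):=
\begin{cases}
\mathfrak s_p(p^j)\chi(p)^j&\text{if }p\nmid D,\\
\mathfrak s_{p,\chi_p}(j)\prod_{p'\mid D,\,p'\ne p}\chi_{p'}(p)^j&\text{if }p\mid D.
\end{cases}
$$
In all cases $\mathfrak t_{p,\chi}(j+3)-\chi(p)\mathfrak t_{p,\chi}(j)\ll p^{-j}$. The part of $\mathcal F$ belonging to $\chi$ is
\begin{equation}\label{eq:Fchi}
L(w,\chi)\prod_p\big(\beta_0+\beta_1p^{w-2u}+\beta_2p^{-u}\big),
\quad
\beta_j:=\Big(1-\frac{\chi(p)}{p^w}\Big)\sum_{i\ge0}\frac{\mathfrak t_{p,\chi}(3i+j)}{p^{iw}} .
\end{equation}
Each $\beta_j$ continues holomorphically to $\re w>-3$. For $p\nmid D$ and $\re w\ge-\frac14$, formula \eqref{eq:even} gives
$$
\beta_0=1+\frac{\chi\chi_Q(p)}{p^{w+n/2-1}}+O(p^{-7/4}),
\qquad
\beta_1=\chi(p)+O(p^{-1}),
\qquad
\beta_2=1+O(p^{-1}).
$$
Hence \eqref{eq:Fchi} equals
$$
L(w,\chi)\,L(w+\tfrac n2-1,\chi\chi_Q)\,L(2u-w,\chi)\,\frac{\zeta(u)}{\zeta(2u)}\,\mathcal G_\chi(u,w),
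$$
where $\mathcal G_\chi=\prod_p(1+O(p^{-23/20}))$ is holomorphic and bounded for $\sigma>\frac25$ and $-\frac14\le\re w\le2\sigma-\frac45$.

With $\sigma$ still large, move the contour in \eqref{eq:Zint} to $\re w=-\frac14$. This is allowed, since the product of the first two $L$-functions is $O(|w|^{7/8+\varepsilon})$ for large $|w|$. The new integral is $\zeta(u)/\zeta(2u)$ times a function holomorphic for $\sigma>\frac25$. If $n=4$ there may be a pole at $w=0$, and its residue is meromorphic for $\sigma>\frac25$.

The only other pole is at $w=1$, for trivial $\chi$. There $\beta_j=\alpha_j$, because a unit and its cube lie in the same square class. So this pole contributes $2\omega F(u)K(s)$.
\end{proof}

\subsection{The natural boundary}

\begin{lemma}
The function $F$ has no meromorphic continuation across any point of the line $\sigma=\frac12$.
\end{lemma}

\begin{proof}
Suppose that it has one. By \eqref{eq:fact}, the function
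$$
\mathcal H(\tfrac12+v)\prod_{m\ge1}\zeta(\tfrac12+mv)^{\chi_4(m)}
$$
then continues across a point of the imaginary axis. Its zeros are isolated and symmetric under conjugation. So it has no zero in some rectangle
$$
\mathcal B=\{0<\re v<\eta,\ t_1<\im v<t_2\},\qquad 0<t_1<t_2 .
$$
Let $\mathcal Z$ be the set of $w$ in the open first quadrant with $\zeta(\frac12+w)=0$. Every zero in $\mathcal B$ of one factor must be cancelled by a pole of another, so we have the following.
\begin{itemize}
\item[$(*)$] Let $v\in\mathcal B$. If some $F_p(\frac12+v)=0$, or if $\ell v\in\mathcal Z$ for some $\ell\equiv1\pmod4$, then $mv\in\mathcal Z$ for some $m\equiv3\pmod4$.
\end{itemize}

Let $p$ be a large prime with $\chi_Q(p)=1$. By \eqref{eq:even} the $\alpha_j$ are rational, and $\alpha_1-\alpha_0$ is positive and $\asymp p^{1-n/2}$. As a polynomial in $p^{-v}$, the factor $F_p(\frac12+v)$ has complex conjugate roots. At its zeros $p^v$ is therefore algebraic, and
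$$
\re v=\frac{\log(\alpha_1/\alpha_0)}{2\log p}\asymp\frac{p^{1-n/2}}{\log p}.
$$
These zeros have period $2\pi\ii/\log p$, so one of them, say $v_p$, lies in $\mathcal B$.

By $(*)$, the set $\mathcal C_p:=\mathcal Z\cap\Q_{>0}v_p$ is not empty. Its elements have real part less than $\frac12$, hence ordinate $O(p^n)$, so it is finite. Let $w_p$ be its element of largest ordinate $\gamma_p$. Since $0<\re w_p/\gamma_p\to0$ and the zeros of $\zeta$ are discrete, we have $\gamma_p\to\infty$.

Let $\ell\equiv1\pmod4$ be a prime with $\gamma_p/t_2<\ell<\gamma_p/t_1$. For large $p$ we have $w_p/\ell\in\mathcal B$. By $(*)$ there is $m\equiv3\pmod 4$ with $mw_p/\ell\in\mathcal C_p$, and $m<\ell$ by the choice of $w_p$. The fractions $m/\ell$ are distinct for distinct $\ell$. The prime number theorem for progressions now gives
$$
\#\mathcal C_p\gg\gamma_p/\log\gamma_p .
$$

Two sets $\mathcal C_p$ are either equal or disjoint, and $\zeta$ has $O(T\log T)$ non-trivial zeros up to height $2T$. So there are $O(\log^2T)$ distinct sets $\mathcal C_p$ with $T<\gamma_p\le2T$. Since $\gamma_p\ll p^n$, the primes $p\le Y$ give only $O(\log^3Y)$ distinct sets. But $\gg Y/\log Y$ of these primes have $\chi_Q(p)=1$. Hence three distinct primes $p_1,p_2,p_3$ give the same set.

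For these primes the numbers $v_{p_j}$ are rational multiples of $v:=v_{p_1}$. It follows that $p_1^v$, $p_2^v$ and $p_3^v$ are all algebraic.

The six exponentials theorem \cite[Chapter II, Theorem 1]{La} states that if $x_1,x_2$ are linearly independent over $\Q$, and so are $y_1,y_2,y_3$, then one of the numbers $\e^{x_iy_j}$ is transcendental. Since $v$ is not real, we may take $(x_1,x_2)=(1,v)$ and $y_j=\log p_j$. This gives a contradiction, and completes the proof of the lemma and of Theorem \ref{thm3}.
\end{proof}

\end{document}
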